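\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[Cyclic Sylow subgroups and the solvable radical]
{Cyclic Sylow subgroups \\ and the solvable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guralnick, Kunyavski\u\i,
Plotkin and Shalev that an element $y$ of a finite group lies in the
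solvable radical as soon as $\gen{x,y}$ is solvable for every $x$.
No generation theorem for simple groups is used, nor any information
on their maximal subgroups or outer automorphisms. The Classification
serves only to choose two prime divisors of the order of each simple
group.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By a theorem of Thompson \cite{Th}, of which Flavell \cite{Fl1} later
gave a short proof, solvability of a finite group can be tested on
pairs of elements. Flavell \cite[Conjecture B]{Fl2} predicted that
pairs also detect the solvable radical $R(G)$, the largest solvable
normal subgroup of $G$. This was confirmed by Guralnick,
Kunyavski\u\i, Plotkin and Shalev \cite{GKPS}. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{theorem} \label{th:main}
An element $y$ of a finite group $G$ belongs to $R(G)$ if and only if
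$\gen{x,y}$ is solvable for every $x\in G$.
\end{theorem}

As in \cite{GKPS}, we call $y$ \emph{radical} if it has the latter
property.

The proof in \cite{GKPS} is a reduction to the ``one and a half
generation'' theorem of Guralnick and Kantor \cite{GK}. That theorem
requires, family by family, the maximal overgroups of a suitable
element and bounds for fixed point ratios. Guest and Levy \cite{GL}
proved refinements of Theorem \ref{th:main} by going through the
classes of automorphisms of simple groups, partly by computer. No
proof independent of the Classification of finite simple groups is
known (see \cite{Sa}). Ours also uses the Classification, but only to
verify the following condition.

\begin{defn} \label{def:pair}
Let $T$ be a finite nonabelian simple group. Distinct prime divisors
$r,s$ of $|T|$ form a \emph{separating pair} $(r,s)$ if the Sylow
$s$-subgroups of $T$ are cyclic and no element of order $s$ in $T$
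normalizes a nontrivial $r$-subgroup of $T$.
\end{defn}

\begin{theorem} \label{th:as}
If $T$ has a separating pair and $T\le G\le\Aut(T)$, then the identity
is the only radical element of $G$.
\end{theorem}

\begin{prop} \label{prop:pair}
Every finite nonabelian simple group has a separating pair.
\end{prop}

Theorem \ref{th:as} is the new ingredient. Its proof (Sections
\ref{sec:solv}--\ref{sec:as}) uses only textbook group theory and is
the same for all $T$. The idea is to find a commutator $[y,g]$ of order
divisible by $r$, and then to place it in a solvable subgroup of order
divisible by $s$. Proposition \ref{prop:pair} is a short arithmetic
check, carried out in Section \ref{sec:simple}.

Several ideas are borrowed. The choice of primes follows Dolfi,
Guralnick, Herzog and Praeger \cite[Sections 3, 4]{DGHP}, who used
similar pairs to obtain a solvability criterion for the whole group;
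see also \cite{AI}, \cite{GSW}. The use of subgroups $\gen{y,y^g}$
which contain $g$, and of one generator to carry two commuting
elements, goes back to Flavell \cite{Fl1}, \cite{Fl2}. The final
reduction to almost simple groups is standard (compare \cite{GKPS},
\cite{GL}).

\section{Solvable groups} \label{sec:solv}

All groups are finite, and $[y,g]=y^{-1}y^g$. For a prime $\ell$, an
element is \emph{$\ell$-singular} if $\ell$ divides its order, and
\emph{$\ell$-regular} otherwise. Recall that if $H$ is solvable and
$O_{\ell'}(H)=1$, then $O_\ell(H)$ is the Fitting subgroup of $H$ and
therefore contains its own centralizer.

Let $H$ be a solvable group with a nontrivial cyclic Sylow
$s$-subgroup $P$. Put $K=O_{s'}(H)$ and $\bar H=H/K$. Since $\bar P$
centralizes $O_s(\bar H)$, we have $\bar P=O_s(\bar H)$. The action of
$H$ on the subgroup of order $s$ in $\bar P$ thus defines a homomorphism
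$$
\lambda_H\colon H\to\F_s^\times .
$$

\begin{lemma} \label{lem:cyclic}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The kernel of $\lambda_H$ is $KP$, and an element outside
$KP$ centralizes no nontrivial element of $\bar P$. The $s$-singular
elements of $H$ are exactly the elements of $KP\setminus K$.
\item[(b)] If $L\le H$ and $s$ divides $|L|$, then $\lambda_L$ is the
restriction of $\lambda_H$.
\item[(c)] If $y\in H$ has prime order $p$ and $\lambda_H(y)\ne1$, then
$y$ normalizes a conjugate of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $s'$-group $\bar H/\bar P$ acts faithfully on $\bar P$, and a
nontrivial $s'$-automorphism of a cyclic $s$-group fixes only the
identity. For the last assertion, note that an element centralizes its
own $s$-part.

(b) The image of $O_{s'}(L)$ centralizes $\bar L\cap\bar P\ne1$, so it
is trivial by (a). Hence $L/O_{s'}(L)=\bar L$.

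(c) We use induction on $|H|$, the case $K=1$ being clear. Let $V\le K$
be a minimal normal subgroup of $H$. By induction we may suppose that
$y$ normalizes $VP$. Put $W=[V,P]$, so that $C_W(P)=1$. Then $y$
normalizes $W=(VP)'$ and also $WP$, which is generated by the
$s$-elements of $VP$. By Sylow's theorem some $y_0\in yW$ normalizes
$P$, and $y_0^p\in N_W(P)=1$. By (a), $\gen{y_0}$ permutes the
nontrivial linear characters of $P$ in orbits of length $p$. After
extension of scalars, $W$ is the direct sum of the eigenspaces of these
characters, and so is a free $\gen{y_0}$-module. Hence
$H^1(\gen{y_0},W)=0$, and the complements $\gen y$ and $\gen{y_0}$ to
$W$ in $W\gen y$ are conjugate.
\end{proof}

\section{Radical elements} \label{sec:rad}

Powers and conjugates of a radical element are radical. Such an element
also stays radical in quotients and in subgroups containing it. We write
$[y,G]$ for the normal subgroup generated by all $[y,g]$ with $g\in G$.

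\begin{lemma} \label{lem:comm}
Let $y$ be a radical element of $G$ of prime order $p$, and let $\ell$
be a prime dividing the order of $[y,G]$. Then $[y,g]$ is
$\ell$-singular for some $g\in G$.
\end{lemma}

For $\ell=p$ this is an easy special case of the $Z^*$-theorem \cite{Gl}
and its analogue for odd primes \cite{GR}. We do not use those results.

\begin{proof}
Suppose not, and let $D$ be the conjugacy class of $y$. Then $d^{-1}d'$
is $\ell$-regular for all $d,d'\in D$.

Let $H\le G$ be solvable, $\bar H=H/O_{\ell'}(H)$ and
$Q=O_\ell(\bar H)$. If $d\in D\cap H$, the commutators of $\bar d$ with
elements of $Q$ are $\ell$-regular and lie in $Q$, so they are trivial.
Hence $\bar d\in Q$. If also $d'\in D\cap H$, then $\bar d^{-1}\bar d'$
is an $\ell$-regular element of $Q$, so it is trivial too. Thus
\begin{equation} \label{eq:central}
\text{all of $D\cap H$ maps to a single central $\ell$-element of $\bar H$.}
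\end{equation}

Let $x\in G$ be $\ell$-regular, let $d,d'\in D$, and put $w=xd$. Both
$\gen{x,d}$ and $\gen{w,d'}$ are solvable. We claim that $wd'^{-1}$ is
$\ell$-regular.

If $\ell\ne p$, the element in \eqref{eq:central} is the identity.
Applying this to $\gen{x,d}$ and then to $\gen{w,d'}$ proves the claim.
If $\ell=p$, then \eqref{eq:central} for $H=\gen{x,d}$ shows that the
$p$-part $w_p$ of $w$ lies in the coset $O_{p'}(H)d$. By Sylow's theorem
in $O_{p'}(H)\gen d$, it is conjugate to $d$. Now \eqref{eq:central} for
$H=\gen{w,d'}$ shows that $wd'^{-1}$ has the same image in $\bar H$ as
the $p$-regular element $ww_p^{-1}$, and the claim follows again.

So the set of $\ell$-regular elements is stable under right
multiplication by all $dd'^{-1}$. It contains $1$, hence it contains the
subgroup generated by these elements, which is $[y,G]$. This contradicts
the choice of $\ell$.
\end{proof}

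\section{Almost simple groups} \label{sec:as}

\begin{proof}[Proof of Theorem \ref{th:as}]
Let $(r,s)$ be a separating pair for $T$. If $A\le T$ has a normal
$s$-complement and $s$ divides $|A|$, then an element of order $s$ in
$A$ normalizes a Sylow $r$-subgroup of the complement, since the number
of these is prime to $s$. Therefore
\begin{equation} \label{eq:sep}
\begin{gathered}
\text{a subgroup of $T$ with a normal $s$-complement}\\
\text{cannot have order divisible by $rs$.}
\end{gathered}
\end{equation}

Suppose that $y\ne1$ is radical. We may assume that $y$ has prime order
$p$ and that $G=T\gen y$, so $[y,G]=T$. By Lemma \ref{lem:comm} there is
$g\in G$ such that $[y,g]$ is $r$-singular. Choose $g$ with $\gen{y,g}$
as small as possible, and put
$$
u=[y,g]\in T,\qquad z=y^g=yu .
$$

\smallskip\noindent
{\it Step 1: $p\ne s$.}
Suppose $p=s$, and let $A=\gen{y,z}$. Then $r$ divides $|A|$, while
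$A/[y,A]$ is generated by two commuting $s$-elements. So Lemma
\ref{lem:comm} applies to $A$ and $r$, and the minimal choice of $g$
gives $A=\gen{y,g}$. Being an $s$-element, $y$ centralizes some
$c\in T$ of order $s$. The solvable group $H=\gen{y,cg}$ contains
$y^{cg}=z$, hence $g$, hence $c$. Thus $\lambda_{H\cap T}$ is defined.
It extends to a homomorphism $H\to\F_s^\times$, because $H$ acts on the
section of order $s$ which defines it. As $u\in H'$, we get
$u\in\ker\lambda_{H\cap T}$, contrary to \eqref{eq:sep} and Lemma
\ref{lem:cyclic}(a).

\smallskip
By Step 1 the Sylow $s$-subgroups of $G$ lie in $T$. So $\lambda_H$ is
defined for every solvable $H\le G$ of order divisible by $s$, and
\eqref{eq:sep} shows that
\begin{equation} \label{eq:ker}
T\cap\ker\lambda_H\ \text{ is an $r'$-group.}
\end{equation}

\smallskip\noindent
{\it Step 2: $y$ normalizes, but does not centralize, a subgroup
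$\gen a$ of order $s$.}
By Lemma \ref{lem:comm} some $[y,h]$ is $s$-singular. For $H=\gen{y,h}$
we then have $y\notin O_{s'}(H)$, so $\lambda_H(y)\ne1$ by Lemma
\ref{lem:cyclic}(a). Now apply Lemma \ref{lem:cyclic}(c).

\smallskip
Thus $\gen{a,y}$ is a Frobenius group of order $sp$. In particular $ay$
is conjugate to $y$, and $a\in\gen{y,y^a}$. Since $z$ is radical, the
group
$$
L=\gen{a,z}
$$
is solvable.

\smallskip\noindent
{\it Step 3: $\lambda_L(z)=1$.}
Suppose not. Then $\lambda_L(L)$ contains all elements of order $p$ in
$\F_s^\times$. By the Frattini argument $L=O_{s'}(L)N_L(\gen a)$, so
there is $n\in L$ with $a^n=a^y$. The group $\gen{a,yn^{-1}}$ is
abelian, and all its Sylow subgroups are cyclic, so it is generated by a
single element $x$. The solvable group $H=\gen{x,z}$ contains $L$ and
$yn^{-1}$, and hence $y$.

Both $\lambda_H(y)$ and $\lambda_H(z)$ are nontrivial. By Lemma
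\ref{lem:cyclic}(a), modulo $O_{s'}(H)$ the element $z^{-1}z^a$ is a
nontrivial $s$-element, and it does not commute with $y$. So there is
$z_1\in\{z,z^a\}$ with $[y,z_1]\notin O_{s'}(H)$. This commutator lies
in $\ker\lambda_H$, so it is $s$-singular. Write $z_1=y^{g_1}$ and
$M=\gen{y,g_1}$. The solvable groups $H$ and $M$ both contain
$\gen{y,z_1}$, and $\lambda_H$ and $\lambda_M$ agree there by Lemma
\ref{lem:cyclic}(b). Since $y$ and $z_1$ are conjugate in $M$, we obtain
$$
\lambda_H(y)=\lambda_H(z_1)=\lambda_H(z).
$$
Thus $\lambda_H(u)=1$, contrary to \eqref{eq:ker}.

\smallskip\noindent
{\it Step 4: $p=r$.}
By Step 3, $z$ lies in $K=O_{s'}(L)$, so $az$ is $s$-singular. As $ay$
is radical, $H=\gen{ay,u}$ is solvable, and it contains
$$
(ay)u=az .
$$
By Lemma \ref{lem:cyclic}(a), $\lambda_H(u)=\lambda_H(ay)^{-1}$, whence
$\lambda_H(u^p)=1$. By \eqref{eq:ker}, $u^p$ is $r$-regular. Since $u$
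is $r$-singular, $p=r$.

\smallskip\noindent
{\it Step 5: the contradiction.}
By \eqref{eq:ker} and Step 4, $K\cap T$ is a $p'$-group. Its index in
$K$ divides $p$, so $z\notin T$ and $\gen z$ is a Sylow subgroup of $K$.
By the Frattini argument, $\gen z$ is normalized by an element of order
$s$. This element lies in $T$, so its commutator with $z$ lies in
$\gen z\cap T=1$. Conjugating, we see that $y$ centralizes an element
$c$ of order $s$.

The solvable group $H=\gen{y,ca}$ contains $y^{ca}=y^a$, hence $a$,
hence $c$. Both $c$ and $yc$ are $s$-singular, so $\lambda_H(y)=1$. But
$y$ acts nontrivially on $\gen a$, a contradiction.
\end{proof}

\section{Simple groups} \label{sec:simple}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
We use the list of simple groups given by the Classification.

\smallskip\noindent
{\it Groups of Lie type.}
Let $T$ be of Lie type over $\F_q$, other than the Tits group
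${}^2F_4(2)'$, and let $r$ be the characteristic. We regard $\Sp_4(2)'$,
$G_2(2)'$, ${}^2G_2(3)'$ and $\PSU_4(2)$ as $\Alt_6$, $\PSU_3(3)$,
$\PSL_2(8)$ and $\PSp_4(3)$ respectively. The order of the universal
version of $T$ is a power of $q$ times a product of cyclotomic values
$\Phi_j(q)$ \cite[Table 2.2]{GLS}. The largest index $j$ which occurs is
the following number $e$.
$$
\begin{array}{c|cccccc}
T & A_{n-1} & {}^2\!A_{n-1},\ n\text{ odd} & {}^2\!A_{n-1},\ n\text{ even}
  & B_n,\ C_n & D_n & {}^2\!D_n\\ \hline
e & n & 2n & 2n-2 & 2n & 2n-2 & 2n
\end{array}
$$
$$
\begin{array}{c|ccccc}
T & {}^2\!B_2 & G_2,\ {}^2G_2 & {}^3\!D_4,\ F_4,\ {}^2\!F_4,\ E_6
  & {}^2\!E_6,\ E_7 & E_8\\ \hline
e & 4 & 6 & 12 & 18 & 30
\end{array}
$$
(For the Suzuki and Ree groups, $q$ is an odd power of $r$.) The factor
$\Phi_e(q)$ occurs exactly once. The same formulas, applied to Levi
factors, show that the order of a proper parabolic subgroup involves
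only indices $j<e$.

By Zsigmondy's theorem \cite{Zs}, there is a prime $s$ modulo which $q$
has order $e$, unless $(q,e)=(2,6)$, or $e=2$ and $q$ is a Mersenne
prime. Such an $s$ divides $|T|$ but not the order of any proper
parabolic subgroup. A Sylow $s$-subgroup lies in a cyclic torus of order
dividing $\Phi_e(q)$, and so is cyclic (see \cite[Theorem 4.10.2]{GLS}
or \cite{EM}). By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, the
normalizer of a nontrivial $r$-subgroup lies in a proper parabolic
subgroup. Hence $(r,s)$ is a separating pair.

The groups of Lie type left over are $\PSL_2(q)$ for Mersenne primes
$q\ge7$, together with $\PSL_6(2)$, $\Sp_6(2)$, $\Omega_8^+(2)$ and
${}^2F_4(2)'$.

\smallskip\noindent
{\it The remaining groups.}
It suffices to find distinct prime divisors $r,s$ of $|T|$ such that
$s^2\nmid|T|$, no element has order $rs$, and no power $r^i>1$ dividing
$|T|$ is congruent to $1$ modulo $s$. Indeed, an element of order $s$
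normalizing an $r$-subgroup $Q$ then fixes only the identity of $Q$. So
$|Q|\equiv1\pmod s$, and $Q=1$.

For $\Alt_n$ with $n\ne6,10$, take primes $r,s$ with $n/2<r<s\le n$.
They exist by \cite{Ra} for $n\ge11$, and by inspection for $n=5,7,8,9$.
For $n=6$ and $n=10$ take $(r,s)=(3,5)$ and $(5,7)$ respectively. In all
cases $r+s>n$, and the three conditions are immediate.

For $\PSL_2(q)$ with $q\ge7$ a Mersenne prime, take $(r,s)=(3,q)$. The
subgroups of order $q$ are self-centralizing, and the $3$-part of $|T|$
divides $q-1$.

For the thirty other groups take $r=5$ and $s$ as in the table below.
In each of them a Sylow $s$-subgroup has order $s$ and is
self-centralizing. (See the centralizer orders in \cite{At}; for
$\PSL_6(2)$ this is linear algebra.) The exponent of $5$ in $|T|$ is
positive and smaller than the order of $5$ modulo $s$.
\begin{center}
\small
\begin{tabular}{l|c|c|c}
$T$ & $s$ & exponent of $5$ & order of $5$ mod $s$\\ \hline
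$J_2$, $\Sp_6(2)$, $\Omega_8^+(2)$ & $7$ & $\le2$ & $6$\\
$M_{11}$, $M_{12}$, $M_{22}$, $HS$, $McL$ & $11$ & $\le3$ & $5$\\
$Suz$, $Fi_{22}$, ${}^2F_4(2)'$ & $13$ & $2$ & $4$\\
$He$ & $17$ & $2$ & $16$\\
$J_1$, $J_3$, $HN$, $Th$ & $19$ & $\le6$ & $9$\\
$M_{23}$, $M_{24}$, $Co_1$, $Co_2$, $Co_3$, $Fi_{23}$ & $23$ & $\le4$ & $22$\\
$Ru$, $Fi_{24}'$ & $29$ & $\le3$ & $14$\\
$O'N$, $\PSL_6(2)$ & $31$ & $1$ & $3$\\
$J_4$ & $43$ & $1$ & $42$\\
$B$ & $47$ & $6$ & $46$\\
$M$ & $59$ & $9$ & $29$\\
$Ly$ & $67$ & $6$ & $22$
\end{tabular}
\end{center}
So the three conditions hold for these groups as well.
\end{proof}

\section{Finite groups} \label{sec:finite}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $y\in R(G)$, then $\gen{x,y}$ lies in the solvable group
$R(G)\gen x$.

For the converse we may pass to $G/R(G)$. So suppose that $R(G)=1$ and
that $y\ne1$ is radical. The socle $N$ of $G$ is a direct product of
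nonabelian simple groups, and $C_G(N)=1$. Choose a simple factor $T$ of
$N$ which $y$ does not centralize. It has a separating pair by
Proposition \ref{prop:pair}.

If $T^y=T$, then the image of $T\gen y$ in $\Aut(T)$ has a nontrivial
radical element, contrary to Theorem \ref{th:as}. So $T^y\ne T$. By
Theorem \ref{th:as} applied to $T$ itself, there are $a,b\in T$ with
$\gen{a,b}$ nonsolvable. Put $x=ab^{y^{-1}}$. The projection $N\to T$
maps $x$ to $a$ and $x^y=a^yb$ to $b$. Hence the subgroup $\gen{x,x^y}$
of $\gen{x,y}$ is nonsolvable, a contradiction.
\end{proof}

\section{Concluding remarks}

The Classification is used only in Section \ref{sec:simple}. The other
sections give an elementary proof of Theorem \ref{th:main} for every
finite group whose nonabelian composition factors have separating pairs.
A proof of Proposition \ref{prop:pair} without the Classification would
therefore remove it from Theorem \ref{th:main} as well. We do not know
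such a proof.

\end{document}
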